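\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\renewcommand{\Pr}{\operatorname*{\mathbb{P}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{The $k$-Deck Problem for Power-Free Words:\\ Recovering a String from Short Subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $k$-deck of a word is the multiset of its subsequences of length $k$. How large must $k$ be for the deck to determine a word of length $n$? For over twenty years the known bounds have been $\exp(\Omega(\sqrt{\log n}))$ and $O(\sqrt n)$. We show that the lower bound is essentially the truth for every word without very high powers. First, a word with no factor of the form $u^E$ is determined, among all words, by its $k$-deck for $k=E\cdot\exp(O(\sqrt{\log n\log\log n}))$. This improves on $\sqrt n$ whenever $E\le n^{1/2-\epsilon}$. Second, $k=\exp(\Omega(\sqrt{\log n}))$ is necessary already for $E=13$. So for each fixed $E\ge 13$ the threshold is $\exp((\log n)^{1/2+o(1)})$. Words that contain very high powers remain open.

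The upper bound treats alternating sums of products as values of a generating function at $-1$, and controls them with a $p$-adic valuation. This shows that the deck determines how often the word crosses each edge in a tower of covering graphs. We then show that a power-free word rarely returns to a vertex in such a tower.
\end{abstract}

\section{Introduction}

The \emph{$k$-deck problem}, posed by Kalashnik in 1973~\cite{Kal}, asks for the least $k=r(n)$ such that every binary word of length $n$ can be recovered from the multiset of its $\binom nk$ subsequences of length $k$. Krasikov and Roditty~\cite{KR} proved $r(n)=O(\sqrt n)$ in 1997. Dud\'ik and Schulman~\cite{DS} proved $r(n)\geq\exp(\Omega(\sqrt{\log n}))$ in 2003. Neither order of growth has been improved since, and it has been unclear which is closer to the truth~\cite{AAH}.

We answer this question for words that do not repeat any block a huge number of times in a row.

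\begin{definition}[Decks and powers]
For words $x,w$ over a finite alphabet, let $\binom xw$ be the number of occurrences of $w$ as a subsequence of $x$. Write $x\sim_k y$ if $\binom xw=\binom yw$ for all $w$ of length at most $k$. For an integer $E\ge2$, a word is \emph{$E$-power-free} if it has no factor (contiguous subword) $u^E$ with $u$ nonempty.
\end{definition}

Two words of length $n\ge k$ have the same $k$-deck exactly when $x\sim_k y$. This is because $\sum_{|v|=k}\binom xv\binom vw=\binom{n-|w|}{k-|w|}\binom xw$ for $|w|\le k$.

Our main result is a worst-case bound that assumes nothing about the competing word $y$.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ with the following property. Let $x$ be an $E$-power-free word of length $n\ge3$ over any finite alphabet, and let
\[k\ \ge\ E\cdot\exp\big(C\sqrt{\log n\,\log\log n}\big).\]
Then the only word $y$ with $y\sim_k x$ is $x$ itself.
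\end{theorem}

To our knowledge, no bound of the form $o(\sqrt n)$ was known even for cube-free words. The hypothesis does not remove the known hard instances, since the construction of Dud\'ik and Schulman can be carried out with bounded powers.

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that, for all large $n$, two distinct $13$-power-free binary words of length $n$ have the same $k$-deck for $k=\lfloor\exp(c\sqrt{\log n})\rfloor$.
\end{theorem}

Let $r(n,E)$ be the least $k$ such that every $E$-power-free binary word of length $n$ is determined by its $k$-deck. The two theorems give
\[r(n,E)=\exp\big((\log n)^{1/2+o(1)}\big)\qquad\text{whenever}\qquad 13\le E\le \exp\big((\log n)^{1/2+o(1)}\big).\]

\subsection{Discussion}

Theorem~\ref{thm:upper} also constrains arbitrary words. If two distinct words of length $n$ have the same $k$-deck, then \emph{each} of them contains a power of exponent at least $k\cdot n^{-o(1)}$. So a polynomial lower bound on $r(n)$ would have to use powers of polynomial exponent. The bound $O(\sqrt n)$ can be tight only for words containing a power of exponent $n^{1/2-o(1)}$.

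We do not determine $r(n)$ itself, and we do not improve on $O(\sqrt n)$ for those highly repetitive words. Our proof sends a word along a path in a finite group and shows that the path avoids itself. A power whose exponent exceeds that of the group must close up into a loop, so words such as $0^11^10^21^20^31^3\cdots$ need a further idea. Our result concerns uniqueness only, and we do not give an efficient reconstruction algorithm.

\subsection{Related Works}

Manvel, Meyerowitz, Schwenk, Smith and Stockmeyer~\cite{MMSSS} gave a linear upper bound and a logarithmic lower bound on $r(n)$. Scott~\cite{Sco} proved $r(n)=O(\sqrt{n\log n})$ by counting ones in residue classes. The bound of~\cite{KR} uses polynomial estimates of Borwein, Erd\'elyi and K\'os~\cite{BEK}, and Foster and Krasikov~\cite{FK} improved its constant. These upper bounds use only statistics that are linear in the letters, and such statistics cannot go much below $\sqrt n$. Recent work bounds the number of distinct decks~\cite{NP} and treats several restricted classes of words~\cite{AAH}.

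The deck problem is an exact counterpart of trace reconstruction. Alternating sums of products are also treated by Rivkin, Valiant and Valiant~\cite{RVV}, who used them to prove a lower bound for reconstructing strings of probabilities. Section~\ref{sec:tech} explains the resemblance. The plan of climbing through scales, paying a small factor in the order of the statistics at each scale, was suggested by the quasipolynomial trace reconstruction bound of Burudgunte, Valiant and Wang~\cite{BVW}. We do not invoke a theorem from either paper.

Several other ingredients are classical. A polynomial of small height with a high-order zero at $1$ must vanish at roots of unity of small prime order; see Bombieri and Vaaler~\cite{BV}. Subsequence counts modulo $p$ correspond to $p$-groups~\cite{Eil}. Counters modulo a prime, combined with aperiodic factors, underlie the work of Robson~\cite{Rob} and Chase~\cite{Cha} on separating words. Iterated mod $2$ homology covers appear in geometric group theory, for example in~\cite{AGS}. Heavy and light edges are due to Sleator and Tarjan~\cite{ST}.

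\section{Techniques}\label{sec:tech}

\subsection{Upper Bound}

The simplest alternating sum attached to two binary words is $\sum_t(-1)^t(x_t-y_t)$. It equals $f(-1)$ for $f(z)=\sum_t(x_t-y_t)z^t$. If $x\sim_k y$, then $(z-1)^k$ divides $f$, so $2^k$ divides $f(-1)$. Since $|f(-1)|\le n$, the sum vanishes once $k>\log_2 n$.

We need the same conclusion for sums of products of many factors, each with its own parity condition. The paper~\cite{RVV} handles an alternating sum of a many-fold product in two steps. It views the sum as a transform evaluated at frequency $\pi$. It then bounds that value through a quantity that is multiplicative over the factors, namely the moment generating function of the transform, so that each new factor costs little. Our argument is loosely analogous, with a $p$-adic absolute value as the multiplicative quantity. The gain is that an integer of bounded size which is $p$-adically small is exactly zero. The outcome, Lemma~\ref{lem:label}, says that we may label each letter with running counts modulo $p$ and keep equality of decks, at a cost of one modest factor in $k$.

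We iterate this lemma. We first label each letter by its position modulo a prime $q$, so that the word traces a path in a graph $\Gamma_0$. We then repeatedly label each step by the parities of the numbers of earlier crossings of all edges, which gives paths in graphs $\Gamma_1,\Gamma_2,\dots$. The first step costs a factor of about $q$, and each later step costs only $O(\log^2n)$. Suppose that the path of $x$ in $\Gamma_m$ never revisits the vertex where $x$ and $y$ part. Then $y$ crosses an edge that $x$ does not cross, and the decks differ.

It remains to rule out loops. Suppose that loops of length at most $L$ are rare in $\Gamma_m$, and consider a loop of length at most $KL$ in $\Gamma_{m+2}$. It crosses every edge of $\Gamma_{m+1}$ an even number of times. We show that this forces long factors of $x$ to repeat exactly, at distances divisible by $q$. In a power-free word such a factor has few nearby repetitions, so this is unlikely for random $q$. The same prime $q$ serves at every scale. Thus each factor $K$ in length costs only a polylogarithmic factor in $k$, and optimizing $K$ gives Theorem~\ref{thm:upper}.

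Reusing $q$ is the delicate point. For every $q$ the word may contain some short loops, and a union bound over their locations is far too expensive. We therefore give each position a certificate consisting of $O(\log n)$ positions, chosen without looking at $q$. If these few positions lie in no short loop, then exact repetition follows.

\subsection{Lower Bound}

We follow~\cite{DS}. Suppose $u\sim_j v$, and substitute $u,v$ into two templates whose ones have the same first $j+1$ power sums. The resulting words agree to order $2j+1$. We choose the templates among cube-free words with a marker attached. The marker prevents high powers from forming when the substitution is iterated.

\section{Reconstruction of Power-Free Words}\label{sec:upper}

Throughout this section $n\ge3$ and $\lambda=\lceil\log_2n\rceil+2$. The \emph{positions} of a word $x$ of length $n$ are $0,1,\dots,n$, and $x(a,b]$ denotes the factor $x_{a+1}\cdots x_b$.

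We begin with the bound on alternating sums. Let $A$ be the alphabet, $p$ a prime, and $h:A\to(\Z/p)^r$ any map. Define the labelled word $x^h$, over the alphabet $(\Z/p)^r\times A$, by
\[(x^h)_t=\big(h(x_1)+\cdots+h(x_{t-1}),\ x_t\big).\]

\begin{lemma}\label{lem:label}
Let $x,y$ have length $n$, and let $j,r\ge1$. If $x\sim_k y$ and $k\ge rp\lambda j$, then $x^h\sim_j y^h$.
\end{lemma}

\begin{proof}
The hypothesis persists when $j$ decreases, so it suffices to treat a word $w=(\gamma_1,a_1)\cdots(\gamma_j,a_j)$ of length exactly $j$. Consider integer row vectors with basis $e_{\gamma,i}$, where $\gamma\in(\Z/p)^r$ and $0\le i\le j$. Define matrices $T_\eta$ and $B_a$ by
\[
e_{\gamma,i}T_\eta=e_{\gamma+\eta,i},\qquad
e_{\gamma,i}B_a=\begin{cases}e_{\gamma+h(a),\,i+1}&\text{if $i<j$ and }(\gamma,a)=(\gamma_{i+1},a_{i+1}),\\0&\text{otherwise.}\end{cases}
\]
Let $M_a=T_{h(a)}+B_a$ and $M(x)=M_{x_1}\cdots M_{x_n}$. In the expansion of this product, choosing $B_{x_t}$ means using the $t$-th letter of $x^h$ as the next letter of $w$. Hence $\binom{x^h}{w}$ is the sum of the coordinates of $e_{0,0}M(x)$ with $i=j$.

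Put $D_a=M_a-I=(T_{h(a)}-I)+B_a$ and $D_v=D_{v_1}\cdots D_{v_{|v|}}$. Then $M(x)=\sum_v\binom xvD_v$, so
\begin{equation}\label{eq:tail}
M(x)-M(y)=\sum_{|v|>k}\left(\binom xv-\binom yv\right)D_v .
\end{equation}

Let $\kappa=r(p-1)+1\le rp$. We claim that any product of $\kappa$ matrices of the form $T_\eta-I$ is divisible by $p$. Let $z_1,\dots,z_r$ be the commuting matrices $T_\eta-I$ for the standard basis vectors $\eta$. Every $T_\eta-I$ is an integer polynomial in them with no constant term. A monomial of degree at least $\kappa$ contains some $z_i^p$, and $z_i^p\equiv0\pmod p$. This proves the claim.

Now expand $D_v$, for $|v|>k$, into products of factors $T_{h(a)}-I$ and $B_a$. A nonzero product has $b\le j$ factors $B_a$, because each of them raises the index $i$. They cut the other factors into stretches of lengths $\ell_0,\dots,\ell_b$, which sum to $|v|-b$. The product is therefore divisible by $p$ to the power
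\[\sum_{i=0}^b\left\lfloor\frac{\ell_i}{\kappa}\right\rfloor\ \ge\ \frac{|v|-b-(b+1)(\kappa-1)}{\kappa}\ >\ \frac k\kappa-j-1\ \ge\ j\log_2n .\]
By Equation~\ref{eq:tail}, the difference $\binom{x^h}w-\binom{y^h}w$ is divisible by a power of $p$ exceeding $n^j$. Both counts lie in $[0,n^j]$, so they are equal.
\end{proof}

We next define the graphs to which the lemma will be applied.

\begin{definition}\label{def:tower}
Let $F$ be the free group on $A$, and let $q$ be a prime. Let $N_0$ be the kernel of the map $F\to\Z/q$ that sends every letter to $1$. Let $N_{m+1}$ be the subgroup generated by the squares of elements of $N_m$. Each $N_m$ is normal of finite index in $F$. Put $G_m=F/N_m$. Let $\Gamma_m$ be the directed graph on $G_m$ with an edge $(g,a)$ from $g$ to $ga$ for each $g\in G_m$ and $a\in A$.
\end{definition}

A word traces a path in $\Gamma_m$ from any starting vertex, which is the identity unless we say otherwise. Words that are equal in $G_{m+1}$ are equal in $G_m$. Words that are equal in $G_0$ have the same length modulo $q$.

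\begin{fact}\label{fact:parity}
Two words are equal in $G_{m+1}$ if and only if their paths in $\Gamma_m$, from any one common starting vertex, end at the same vertex and cross each edge the same number of times modulo $2$.
\end{fact}

This is standard. The group $N_m$ is the fundamental group of $\Gamma_m$, so $N_m/N_{m+1}=H_1(\Gamma_m;\Z/2)$ is its cycle space modulo $2$. The starting vertex is irrelevant because $N_{m+1}$ is normal in $F$.

The graphs $\Gamma_m$ are enormous, but two words visit few of their vertices. A short hash of the parities is therefore enough to follow them.

\begin{lemma}\label{lem:edges}
Let $x,y$ have length $n$. If $x\sim_k y$ and $k\ge q\lambda(4\lambda^2)^m$, then $x$ and $y$ cross each edge of $\Gamma_m$ exactly the same number of times.
\end{lemma}

\begin{proof}
Let $x^{(i)}$ be the sequence of edges that $x$ crosses in $\Gamma_i$, viewed as a word of length $n$. Define $y^{(i)}$ likewise, and let $k_i=(4\lambda^2)^{m-i}$. We show by induction that $x^{(i)}\sim_{k_i}y^{(i)}$ for $0\le i\le m$. The case $i=m$ is the lemma.

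For $i=0$, apply Lemma~\ref{lem:label} with $p=q$, $r=1$ and $h\equiv1$.

For the inductive step, associate to each proper prefix of $x$ or $y$ its vector of crossing numbers in $\Gamma_i$, modulo $2$. There are at most $2n$ such vectors. A uniformly random linear map to $(\Z/2)^{2\lambda}$ identifies two given distinct vectors with probability $2^{-2\lambda}\le 1/(16n^2)$. So some linear map is injective on all of them. Let $h$ record its values on single edges. Since $k_i=4\lambda^2k_{i+1}$, Lemma~\ref{lem:label} with $p=2$ and $r=2\lambda$ gives $(x^{(i)})^h\sim_{k_{i+1}}(y^{(i)})^h$.

A letter of either labelled word records the hashed parity vector, the current vertex of $\Gamma_i$, and the next letter of $A$. By injectivity and Fact~\ref{fact:parity}, this is the same information as the current edge of $\Gamma_{i+1}$. So one common renaming of letters turns the two labelled words into $x^{(i+1)}$ and $y^{(i+1)}$.
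\end{proof}

From now on fix an $E$-power-free word $x$ of length $n$, and let $g_t$ denote its prefix $x(0,t]$. An interval $[a,b]$ of positions with $a<b$ is an \emph{$m$-loop} if $g_a=g_b$ in $G_m$. Its length is $b-a$. A position is \emph{$(m,L)$-trapped} if it lies in an $m$-loop of length at most $L$, possibly as an endpoint. These notions depend on $q$. The main technical statement is that any given position is unlikely to be trapped.

\begin{theorem}\label{thm:loops}
Let $K\ge2$ be an integer and $L_i=4K^{i+2}$. Let $q$ be uniform in a finite nonempty set $\cQ$ of primes, all greater than $4K^2$. Then, for every $i\ge0$ and every position $s$,
\[\Pr\big[s\text{ is $(2i,L_i)$-trapped}\big]\ \le\ (130\lambda^2)^i\,\theta,\qquad\text{where }\ \theta=\frac{8EK^3\lambda}{|\cQ|}.\]
\end{theorem}

We prove this by induction on $i$. The next two definitions and three lemmas concern a single step. In them $m=2i$, $L=L_i$ and $d=K^i=L/(4K^2)$, and ``trapped'' means $(m,L)$-trapped.

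\begin{definition}[Certificates]\label{def:cert}
For each position $a$ let $W_a=x(a,\min(a+L,n)]$. Form the trie whose nodes are all the prefixes of these words. The weight of a node is the number of $a$ for which it is a prefix of $W_a$. At each internal node choose one edge to a child of largest weight and call it \emph{heavy}. All other edges are \emph{light}. For a node $\nu$, follow heavy edges from $\nu$ down to a leaf, and fix a position $\rho(\nu)$ such that $W_{\rho(\nu)}$ is that leaf.

The \emph{certificate} of $a$ contains $a$ itself. In addition, whenever $W_a$ leaves a node $\nu$ of depth $j$ by a light edge, it contains the positions $a+j$ and $\rho(\nu)+j$. The position $a$ is \emph{certified} if no position in its certificate is trapped.
\end{definition}

The weight at least halves along a light edge. So each $W_a$ uses at most $\lambda$ light edges, and each certificate has at most $2\lambda+1$ elements. The certificate does not depend on $q$.

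The next lemma turns equalities in the group into equalities of words.

\begin{lemma}\label{lem:rigid}
Let $a,b,a',b'$ be certified positions with $0<b-a\le L$ and $|b'-a'|\le L$. Suppose that $g_a=g_{a'}$ and $g_b=g_{b'}$ in $G_{m+1}$. Then $a'<b'$, and $x(a,b]$ and $x(a',b']$ are the same word.
\end{lemma}

\begin{proof}
If $a'=b'$, then $[a,b]$ is an $m$-loop and $a$ is trapped, which is impossible.

Suppose $b'<a'$. The word $x(a,b]\,x(b',a']$ is trivial in $G_{m+1}$. By Fact~\ref{fact:parity}, its path in $\Gamma_m$ from $g_a$ crosses every edge an even number of times. This path consists of the parts $[a,b]$ and $[b',a']$ of the path of $x$. The first part visits the vertex $g_a$ only at its start, because $a$ is not trapped. The second part visits $g_a=g_{a'}$ only at its end, because $a'$ is not trapped. So the first edge is crossed exactly once, a contradiction.

Hence $a'<b'$. The words $U=x(a,b]$ and $U'=x(a',b']$ are equal in $G_{m+1}$, and they are prefixes of $W_a$ and $W_{a'}$ respectively. Suppose $U\neq U'$. If one is a proper prefix of the other, then the rest of the longer word is trivial in $G_m$. This makes $b$ or $b'$ trapped, which is impossible. So $U$ and $U'$ leave some node $\nu$ of the trie, of depth $j$, by different edges. At least one of these edges is light. By symmetry, assume that $U$ takes a light edge.

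Trace $U$ and $U'$ from the identity in $\Gamma_m$, and let $v$ be their common vertex at time $j$. The position $a+j$ is in the certificate of $a$, so $U$ visits $v$ only at time $j$. In particular, $U$ never crosses the edge $(v,U'_{j+1})$. The word $U'$ does cross this edge, so by Fact~\ref{fact:parity} it crosses it at least twice. Thus $U'$ visits $v$ at some time $j'\neq j$. We must have $j'>j$, since $U$ and $U'$ agree up to time $j$. So $U'(j,j']$ is trivial in $G_m$. There are two cases.
\begin{itemize}
\item Suppose $U'$ leaves a node of some depth $j''\in[j,j')$ by a light edge. Then $a'+j''$ is in the certificate of $a'$, and it lies in the $m$-loop $[a'+j,\,a'+j']$.
\item Suppose $U'$ uses only heavy edges from depth $j$ to depth $j'$. Then $W_{\rho(\nu)}$ agrees with $U'$ up to depth $j'$. So $[\rho(\nu)+j,\,\rho(\nu)+j']$ is an $m$-loop. Its left endpoint is in the certificate of $a$.
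\end{itemize}
Both loops have length at most $L$, so either case contradicts certification.
\end{proof}

\begin{definition}
A position $t$ is \emph{aligned} if there is a multiple $\Delta$ of $q$, with $0<|\Delta|\le KL$, such that the factors $x(t,t+d]$ and $x(t+\Delta,t+\Delta+d]$ both exist and are equal. A position is \emph{spoiled} if it is aligned or not certified.
\end{definition}

The following lemma is the only place where we use that $x$ is power-free.

\begin{lemma}\label{lem:aligned}
Every position is aligned with probability at most $\theta$.
\end{lemma}

\begin{proof}
Two occurrences of a word of length $d$, at distance $\Delta\le d/E$, would give a factor of length $d+\Delta$ with period $\Delta$. This factor would contain an $E$-th power. So distinct occurrences of $x(t,t+d]$ are more than $d/E$ apart. Hence at most $2KL\cdot E/d=8EK^3$ values of $\Delta$ with $0<|\Delta|\le KL$ give an equal factor. These values do not depend on $q$. Each has absolute value at most $n$, and so has at most $\lambda$ prime divisors. A union bound finishes the proof.
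\end{proof}

We now show that a long loop, two levels higher, contains many spoiled positions.

\begin{lemma}\label{lem:long}
Let $[\alpha,\beta]$ be an $(m+2)$-loop of length $\ell$, where $L<\ell\le KL$. Then at least $\ell/8$ positions in $[\alpha,\beta)$ are spoiled.
\end{lemma}

\begin{proof}
We may assume that fewer than $\ell/8$ of these positions are uncertified. By Fact~\ref{fact:parity}, the part $[\alpha,\beta]$ of the path of $x$ crosses every edge of $\Gamma_{m+1}$ an even number of times. Pair up the crossings of each edge. This gives an involution $t\mapsto t'$ of $[\alpha,\beta)$, without fixed points, such that $g_t=g_{t'}$ in $G_{m+1}$. In particular $q$ divides $t'-t$. For more than $3\ell/4$ positions $t$, both $t$ and $t'$ are certified. We consider only these positions.

Cut $[\alpha,\beta)$ into at most $K$ intervals, each of at most $L$ positions. Sort the positions $t$ into at most $K^2$ classes, according to the intervals that contain $t$ and $t'$. Discard the $d$ largest members of each class, or the whole class if it is smaller. This discards at most $K^2d=L/4<\ell/4$ positions.

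Let $t$ be a remaining position, and let $u$ be the largest original member of its class. Then $u\ge t+d$. Lemma~\ref{lem:rigid}, applied to $t,u,t',u'$, gives $x(t,u]=x(t',u']$. So $t$ is aligned, with $\Delta=t'-t$. More than $\ell/2$ positions are therefore aligned.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loops}]
Let $\epsilon_i$ be the maximum over $s$ of the probability in the theorem. The length of a $0$-loop is a multiple of $q$, and $q>L_0$. So $\epsilon_0=0$.

Consider the step from $i$ to $i+1$, with the notation above. Certificates do not depend on $q$. So by a union bound and Lemma~\ref{lem:aligned}, every position is spoiled with probability at most
\[\sigma=(2\lambda+1)\epsilon_i+\theta.\]

Suppose $s$ lies in an $(m+2)$-loop of length $\ell\le KL=L_{i+1}$. If $\ell\le L$, then $s$ is $(m,L)$-trapped, and this has probability at most $\epsilon_i$. Otherwise $2^{j-1}<\ell\le2^j$ for some $j\in\{1,\dots,\lambda\}$. By Lemma~\ref{lem:long}, the fixed window $[s-2^j,s+2^j]$ then contains at least $2^j/16$ spoiled positions. The window has at most $3\cdot2^j$ positions. By Markov's inequality, this event has probability at most $48\sigma$ for each $j$. Since $\lambda\ge3$,
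\[\epsilon_{i+1}\ \le\ \epsilon_i+48\lambda\big((2\lambda+1)\epsilon_i+\theta\big)\ \le\ 113\lambda^2\epsilon_i+16\lambda^2\theta .\]
The bound $\epsilon_i\le(130\lambda^2)^i\theta$ follows by induction.
\end{proof}

It remains to combine Theorem~\ref{thm:loops} with Lemma~\ref{lem:edges}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Since $x\sim_1y$, the word $y$ has length $n$. The statement is trivial when $k\ge n$. So we may assume that $E\le n$ and, by enlarging $C$, that $n$ is large. Set
\[K=\left\lceil\exp\sqrt{\log n\,\log\log n}\,\right\rceil,\qquad I=\left\lceil\frac{\log n}{\log K}\right\rceil,\qquad M=8EK^3\lambda(130\lambda^2)^I+1 .\]
Then $L_I\ge n$. Let $\cQ$ consist of the $M$ smallest primes greater than $4K^2$. Since $M\ge4K^2$, these are among the first $2M$ primes, so each is $O(M\log M)$ by Chebyshev's estimate. We have $I\log\lambda=O(\sqrt{\log n\log\log n})$ and $\log M=O(\log n)$. Hence, for a suitable absolute constant $C$, every $q\in\cQ$ satisfies
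\begin{equation}\label{eq:budget}
q\lambda(4\lambda^2)^{2I}\ \le\ E\cdot\exp\big(C\sqrt{\log n\,\log\log n}\big)\ \le\ k .
\end{equation}

Suppose $y\ne x$, and let $s$ be the length of their longest common prefix. By the choice of $M$, the bound of Theorem~\ref{thm:loops} for $i=I$ is less than $1$. So there is a prime $q\in\cQ$ for which $s$ lies in no $2I$-loop of $x$. For this prime, the path of $x$ in $\Gamma_{2I}$ visits the vertex $g_s$ only at time $s$, and leaves it by the edge $(g_s,x_{s+1})$. Thus $x$ never crosses the edge $(g_s,y_{s+1})$, whereas $y$ does. This contradicts Lemma~\ref{lem:edges}, which applies by Equation~\ref{eq:budget}.
\end{proof}

\section{Hardness for Power-Free Words}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. We use one published result.

\begin{fact}[Brandenburg~\cite{Bra}]\label{fact:cubefree}
There are constants $c_0>0$ and $\gamma>1$ such that, for every $\ell$, at least $c_0\gamma^\ell$ binary words of length $\ell$ are cube-free, that is, $3$-power-free.
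\end{fact}

Let $k$ be large and put $W=k^3$. A \emph{template} is a word $0001z1$ of length $W$, where $z$ is cube-free. To a template $T$ associate the sums $\sum_{i=1}^W i^eT_i$ for $0\le e\le k$. There are at most $(W^{k+1}+1)^{k+1}=\exp(O(k^2\log k))$ possible lists of sums. By Fact~\ref{fact:cubefree} there are $\exp(\Omega(k^3))$ templates. So two distinct templates $T,T'$ have the same sums.

Let $\phi$ be the substitution $0\mapsto T$, $1\mapsto T'$. For every $t$, the words $\phi^t(0)$ and $\phi^t(1)$ are distinct and have length $W^t$. The first lemma is a simple form of the amplification in~\cite{DS}.

\begin{lemma}\label{lem:double}
If $0\le j\le k$ and $\phi^t(0)\sim_j\phi^t(1)$, then $\phi^{t+1}(0)\sim_{2j+1}\phi^{t+1}(1)$.
\end{lemma}

\begin{proof}
Work with integer polynomials in noncommuting variables $X_0,X_1$, and let $J$ be the ideal they generate. For a word $u$ let $\mu(u)=\prod_i(1+X_{u_i})$. The coefficients of $\mu(u)$ are the numbers $\binom uw$. So $u\sim_jv$ means $\mu(u)\equiv\mu(v)$ modulo $J^{j+1}$.

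Write $\mu(\phi^t(0))=1+P$ and $\mu(\phi^t(1))=1+P+R$, where $P\in J$ and $R\in J^{j+1}$. Since $\phi^{t+1}(0)=\phi^t(T)$, we have, modulo $J^{2j+2}$,
\[\mu(\phi^{t+1}(0))\ \equiv\ (1+P)^W+\sum_{a+b\le j}\left(\sum_{i=1}^WT_i\binom{i-1}a\binom{W-i}b\right)P^aRP^b .\]
The same formula holds for $\phi^{t+1}(1)$, with $T'$ in place of $T$. Each product of binomial coefficients is a polynomial in $i$ of degree at most $j\le k$. So the inner sums agree for $T$ and $T'$.
\end{proof}

\begin{lemma}\label{lem:free}
For every $h\ge1$, the words $\phi^h(0)$ and $\phi^h(1)$ are $10$-power-free.
\end{lemma}

\begin{proof}
Suppose $\phi^h(a)$ contains $u^{10}$. Let $t$ be the largest integer such that $W^t$ divides $|u|$, and put $\pi=|u|/W^t$. Then $t<h$, and $W$ does not divide $\pi$. Write $\phi^h(a)=\phi^t(Y)$, where $Y=\phi^{h-t}(a)$ is a concatenation of templates.

The occurrence of $u^{10}$ covers at least $9\pi$ consecutive blocks $\phi^t(Y_i)$. Among these, blocks that are $\pi$ apart are equal. Since $\phi^t(0)\ne\phi^t(1)$, the word $Y$ contains a factor $v^9$ with $|v|=\pi$.

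In $Y$, the factor $000$ occurs only at the beginnings of templates. An occurrence of $000$ inside $v^9$ could be shifted by $\pi$, to the left or to the right, within $v^9$. That would force $W$ to divide $\pi$. So $v^9$ avoids $000$, and it is therefore a factor of $001z100$ for some cube-free $z$. The three letters at either end meet at most three copies of $v$. Hence $z$ contains $v^3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $h=\lceil\log_2(k+1)\rceil$. Start from $0\sim_01$ and apply Lemma~\ref{lem:double} with $j=2^t-1$ for $t=0,\dots,h-1$. This gives $\phi^h(0)\sim_k\phi^h(1)$. These two words are distinct and have length $W^h=\exp(O(\log^2k))$. This length is at most $n$ when $k=\lfloor\exp(c\sqrt{\log n})\rfloor$ and $c$ is a small enough constant.

Append the same cube-free word to both, to reach length $n$. The relation $\sim_k$ is preserved because $\mu$ is multiplicative. Consider a power in either extended word. By Lemma~\ref{lem:free}, at most nine copies of its root lie in the first part. At most two lie in the appended part, and at most one crosses the boundary. So both words are $13$-power-free.
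\end{proof}

\end{document}
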